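\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\GL{\operatorname{GL}}
\newcommand\IA{\operatorname{IA}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\gr{\operatorname{gr}}
\newcommand\op{\mathrm{op}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\Bbbk}
\newcommand\repS{\mathbb{S}}
\newcommand\F{\mathbf{F}}
\newcommand\fVect{\mathbf{fVect}}

\title[Jacobi diagrams of degree two]{A short proof of Katada's theorem on the $\Aut(F_n)$-module of Jacobi diagrams of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katada decomposed the $\Aut(F_n)$-module $A_2(n)$ of Jacobi diagrams of degree $2$ on $n$ arcs into indecomposable summands and found all submodules of these summands. We give a short proof for every $n$. For $n\ge 3$, the point is that the difference of two Nielsen automorphisms raises the filtration and has nonzero square. For $n=2$, it is that three reflections of a $4$-dimensional space have a common nonzero fixed vector.
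\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Jacobi diagrams} on arcs span the target of the \emph{Kontsevich integral} of string links and bottom tangles. Habiro and Massuyeau \cite{HM} introduced a category of Jacobi diagrams in handlebodies. Katada \cite{K1} used its composition to make the space $A_d(n)$ of diagrams of degree $d$ on $n$ arcs a module over $\Aut(F_n)$, where $F_n=\langle x_1,\dots,x_n\rangle$ is the free group.

The main theorem of \cite{K1} describes this module for $d=2$, the first degree in which the action need not factor through $\GL(n;\Z)$. It has since been used in computations of twisted homology \cite{K3,K4}. Our purpose is to give a short proof of it.

\subsection{The functor $A_2$ and its subfunctors $A_2'$ and $A_2''$}\label{ss11}

Throughout, $\K$ is a field of characteristic $0$. Let $A_{2,k}(n)\subset A_2(n)$ be the span of the diagrams having $k$ or more trivalent vertices. With this filtration, the spaces $A_2(n)$ form a functor $A_2:\F^{\op}\to\fVect$, where $\F$ is the category of the groups $F_n$ and $\fVect$ that of filtered $\K$-vector spaces. (The definitions are recalled in Section \ref{s2}.)

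We encode a diagram consisting of two chords $a,b$ as $(p_1|\cdots|p_n)$, where the word $p_i$ lists the chord ends along the $i$-th arc. The three ways of pairing four arcs are
\[
c_1=(a|a|b|b),\qquad c_2=(a|b|a|b),\qquad c_3=(a|b|b|a).
\]
As in \cite{K1}, let $A_2'$ and $A_2''$ be the subfunctors of $A_2$ generated by
\[
P'=8(c_1+c_2+c_3)\qquad\text{and}\qquad P''=2(c_3-c_2),
\]
respectively.

\subsection{$\Aut(F_n)$-module structure of $A_2(n)$}

We prove the following theorem, which is \cite[Proposition 7.5 and Theorems 7.9 and 7.14]{K1}. It contains Theorems 1.6 and 1.7 of that paper.

\begin{theorem}[Katada; see Proposition \ref{split} and Section \ref{s4}]\label{main}
We have $A_2=A_2'\oplus A_2''$ in $\fVect^{\F^{\op}}$, and the following hold.
\begin{enumerate}
\item For $n\ge1$, the $\Aut(F_n)$-module $A_2'(n)$ is simple.
\item For $n\ge3$, the $\Aut(F_n)$-submodules of $A_2''(n)$ are exactly
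\[
A_2''(n)\supsetneq A_{2,1}(n)\supsetneq A_{2,2}(n)\supsetneq 0.
\]
In particular, $A_2''(n)$ and $A_{2,1}(n)$ are indecomposable.
\item The module $A_2''(1)$ is trivial of dimension $1$. The module $A_2''(2)$ is the direct sum of the simple module $A_{2,2}(2)$ and a trivial module of dimension $1$.
\item The functors $A_2'$ and $A_2''$ are indecomposable.
\end{enumerate}
\end{theorem}

\subsection{The method and earlier work}

The proof in \cite{K1} determines the associated graded space of $A_2(n)$ from the diagrammatic Poincar\'e--Birkhoff--Witt (PBW) theorem and Bar-Natan's computations of open Jacobi diagrams. It then constructs an action on this space of the graded Lie algebra of the IA-automorphism group $\IA(n)$, and shows that each of two bracket maps is nonzero. The case $n=2$ is settled by computing three $4\times4$ matrices. The sequel \cite{K2} develops the Lie algebra method to treat every degree $d$ for $n\ge2d$. Vespa \cite{V} gave another proof of the direct decomposition of the functor $A_d$, using the theory of polynomial functors on free groups.

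We use instead a single operator $R$, the difference between the actions of $x_1\mapsto x_1x_2$ and $x_1\mapsto x_2x_1$. It acts on words by commutators, and a few lines give $R^2\ne0$. This one fact shows both that the three graded quotients of $A_2''(n)$ are nonzero and that there are no further submodules. Hence the diagrams with trivalent vertices need only be listed, and neither the PBW theorem nor $\IA(n)$ is needed. For $n=2$, a dimension count replaces the matrices.

The two automorphisms are taken from Turchin and Willwacher \cite[Section 2.4]{TW}. They compared them to show that a certain $\Out(F_n)$-module of length $2$ does not factor through $\GL(n;\Z)$, and their calculation corresponds to our second application of $R$. A nonzero double bracket, analogous to $R^2$, is noted in \cite[Remark 7.8]{K1}. The passage from $R^2\neq 0$ to the list of submodules is the standard argument that a module whose Loewy length equals its length is uniserial. Sections \ref{ss32} and \ref{ss44} are adapted from \cite{K1}. No result of these papers is assumed: we use only the classical facts stated in Section \ref{s2}.

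\subsection{Organization of the paper}

Section \ref{s2} contains the definitions and the classical facts. Section \ref{s3} treats the graded quotients of $A_2$ and its direct decomposition. In Section \ref{s4}, we compute $R^2$ and complete the proof of Theorem \ref{main}.

\section{Preliminaries}\label{s2}

In this section, we fix conventions and state the facts that we quote.

\subsection{Jacobi diagrams}

A \emph{Jacobi diagram} on $n$ oriented arcs is a finite graph with univalent and trivalent vertices. Each trivalent vertex carries a cyclic order, the univalent vertices (\emph{legs}) are attached at distinct points of the arcs, and every component has a leg. The space $A_2(n)$ is spanned by such diagrams with four vertices, modulo the \emph{STU relation}: the difference between the two orders of two adjacent legs is the diagram in which they merge, at a new trivalent vertex, into one leg.

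We use the following standard facts; see \cite{BN} or \cite[Chapters 5 and 6]{CDM}. Chord diagrams span $A_2(n)$. Reversing the cyclic order at a vertex changes the sign of a diagram (the \emph{AS relation}), so diagrams with a loop edge vanish. Finally, the \emph{weight system} of $\mathfrak{gl}_2$ is a well-defined linear map
\[
\omega:A_2(1)\to\Mat(2,2;\K).
\]
To evaluate it on a chord diagram, put the matrix units $e_{ij}$ and $e_{ji}$ at the ends of each chord, multiply along the arc, and sum over all indices. Since $\sum e_{ij}e_{ji}=2I$ and $\sum e_{ij}e_{kl}e_{ji}e_{lk}=I$, we have
\begin{equation}\label{weights}
\omega(aabb)=\omega(baab)=4I,\qquad \omega(abab)=I.
\end{equation}

\subsection{The functor $A_2:\F^{\op}\to\fVect$}\label{ss22}

For a homomorphism $f:F_m\to F_n$, the map $A_2(f):A_2(n)\to A_2(m)$ is defined by cabling \cite{HM,K1}, as follows. Divide the $j$-th new arc into consecutive segments, one for each letter of $f(x_j)$. Regard the segment of a letter $x_i$ as a copy of the $i$-th old arc, and that of $x_i^{-1}$ as a reversed copy. A diagram is sent to the sum over all ways of lifting each leg to a copy of its arc, with a factor $-1$ for each leg lifted to a reversed copy.

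We read the words $p_i$ of Section \ref{ss11} in the same direction along the arcs as the words $f(x_j)$. The group $\Aut(F_n)$ acts on $A_2(n)$ on the right by $u\cdot g=A_2(g)(u)$.

\subsection{The groups $\GL(n;\Z)$ and $\Aut(F_2)$}\label{ss23}

Let $V_n=\Hom(F_n,\K)$, with basis $v_1,\dots,v_n$ dual to $x_1,\dots,x_n$. The kernel of the multiplication $\Sym^2(\Sym^2V_n)\to\Sym^4V_n$ is the Schur module $\repS_{(2,2)}V_n$. It is zero for $n=1$, and is the square of the determinant for $n=2$. Each of
\begin{equation}\label{four}
\Sym^4V_n,\qquad \repS_{(2,2)}V_n,\qquad \Lambda^3V_n,\qquad \Sym^2V_n
\end{equation}
is simple or zero over $\mathfrak{sl}_n$. See \cite[Sections 6.1 and 15.3]{FH}; the statements hold over $\K$ because the modules are defined over $\mathbb{Q}$.

The modules \eqref{four} are therefore simple or zero over $\Aut(F_n)$ as well. Indeed, a submodule is stable under the unipotent action of each elementary matrix $I+e_{ij}$ with $i\ne j$. Hence it is stable under the logarithm, which is the action of $e_{ij}\in\mathfrak{sl}_n$, and these elements generate $\mathfrak{sl}_n$.

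By Nielsen \cite{N}, $\Aut(F_2)$ is generated by the automorphisms taking $(x_1,x_2)$ to $(x_2,x_1)$, $(x_1,x_2^{-1})$ and $(x_1x_2,x_2)$. Composing the last two, we see that it is also generated by the three involutions taking $(x_1,x_2)$ to
\begin{equation}\label{involutions}
(x_2,x_1),\qquad (x_1,x_2^{-1}),\qquad (x_1x_2,x_2^{-1}).
\end{equation}

\section{Graded quotients and direct decomposition of $A_2$}\label{s3}

In this section, we relate $A_2(n)$ to the four modules \eqref{four}.

\subsection{The quotients $\gr^kA_2(n)$}

Write $\gr^kA_2(n)=A_{2,k}(n)/A_{2,k+1}(n)$.

\begin{lemma}\label{layers}
We have $A_{2,3}(n)=0$, and there are maps, natural in $F_n$,
\begin{gather*}
\Sym^2(\Sym^2V_n)\xrightarrow{\ \cong\ }\gr^0A_2(n),\\
\Lambda^3V_n\twoheadrightarrow\gr^1A_2(n),\qquad
\Sym^2V_n\twoheadrightarrow\gr^2A_2(n).
\end{gather*}
\end{lemma}

\begin{proof}
By STU, the order of the legs on an arc is immaterial in $\gr^kA_2(n)$. Thus a graph with $k$ trivalent vertices and numbered legs defines a linear map $V_n^{\otimes(4-k)}\to\gr^kA_2(n)$, where a factor $v_i$ attaches the corresponding leg to the $i$-th arc. This map is natural, because the signed number of letters $x_i^{\pm1}$ in $f(x_j)$ is the coefficient of $v_j$ in $v_i\circ f$. For each $k\le 3$ there is just one graph without loop edges, up to cyclic orders.

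For $k=0$, it is a pair of chords. Modulo $A_{2,1}(n)$, the STU relations say only that legs commute, which gives the isomorphism. For $k=1$, it is the tripod, which is alternating in its legs by AS. For $k=2$, it is a circle with two legs, which is symmetric in its legs by a half turn. For $k=3$, it is the previous graph with its two legs merged; this vanishes by STU and the same symmetry.
\end{proof}

\subsection{Direct decomposition of $A_2$}\label{ss32}

Consider the natural map
\[
\varepsilon:A_2(n)\to\gr^0A_2(n)\cong\Sym^2(\Sym^2V_n)\to\Sym^4V_n.
\]
It sends a chord diagram with legs on the arcs $i,j,k,l$ to $v_iv_jv_kv_l$.

\begin{proposition}\label{split}
We have $A_2=A_2'\oplus A_2''$ in $\fVect^{\F^{\op}}$. Moreover,
\begin{gather*}
A_2'(n)\cong\Sym^4V_n,\qquad A_2''(n)=\ker\varepsilon\supset A_{2,1}(n),\\
A_2''(n)/A_{2,1}(n)\cong\repS_{(2,2)}V_n.
\end{gather*}
In particular, Theorem \ref{main}(1) holds.
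\end{proposition}

\begin{proof}
Permuting the four arcs shows that $A_2''(4)$ contains every $c_i-c_j$. Hence $c_1\in A_2'(4)+A_2''(4)$. Every chord diagram has the form $A_2(f)(c_1)$: label the ends of one chord $x_1,x_2$ and those of the other $x_3,x_4$, and let $f(x_j)$ be the word on the $j$-th arc. Therefore $A_2=A_2'+A_2''$.

For a monomial $\mu=v_iv_jv_kv_l$, mark four points on the arcs $i,j,k,l$, and let $s_\mu$ be the sum of the three chord diagrams pairing them. Each lift of the four legs of $P'$ contributes some $\pm8s_\mu$ to $A_2(f)(P')$, so $A_2'(n)$ lies in the span of the $s_\mu$. Since $\varepsilon(s_\mu)=3\mu$, the map $\varepsilon$ is injective on $A_2'(n)$. On the other hand, $\varepsilon(P'')=0$, so $\varepsilon$ vanishes on $A_2''(n)$.

Thus the sum is direct and $A_2''(n)=\ker\varepsilon$. The two isomorphisms follow from the definition of $\varepsilon$. The decomposition respects the filtration because $A_{2,1}(n)\subset A_2''(n)$.
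\end{proof}

\section{$\Aut(F_n)$-module structure of $A_2''(n)$ and indecomposability}\label{s4}

In this section, we prove parts (2), (3) and (4) of Theorem \ref{main}.

\subsection{The operator $R$}

Let $n\ge3$. Define $\rho,\lambda\in\Aut(F_n)$ by
\[
\rho(x_1)=x_1x_2,\qquad\lambda(x_1)=x_2x_1,\qquad \rho(x_i)=\lambda(x_i)=x_i\quad(i\ge2),
\]
and put $R=A_2(\rho)-A_2(\lambda)$. Every submodule of $A_2(n)$ is stable under $R$.

\begin{lemma}\label{key}
We have $R(A_{2,k}(n))\subset A_{2,k+1}(n)$ for all $k$, and $R^2\ne0$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{layers}, since $\rho$ and $\lambda$ induce the same map on $V_n$.

For the second, we use chord diagrams on the first three arcs and omit the other arcs from the notation. By Section \ref{ss22},
\[
R(p\,|\,q\,|\,r)=\sum\,([p,q']\,|\,q''\,|\,r),\qquad [p,q']=pq'-q'p,
\]
where the sum is over all ways of distributing the letters of $q$ between two subwords $q'$ and $q''$. In particular, $R$ kills the diagrams whose second word is empty. Hence
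\begin{align*}
R(a\,|\,ab\,|\,b)&=([a,b]\,|\,a\,|\,b)+([a,ab]\,|\,\varnothing\,|\,b),\\
R^2(a\,|\,ab\,|\,b)&=([[a,b],a]\,|\,\varnothing\,|\,b).
\end{align*}
The map induced by $F_1\to F_n$, $x_1\mapsto x_1x_3$, sends the last element to
\begin{equation}\label{z}
z=2(abab)-(aabb)-(baab)\in A_2(1).
\end{equation}
By \eqref{weights}, $\omega(z)=-6I$, so $z\ne0$.
\end{proof}

\subsection{The case $n\ge3$}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $M_0=A_2''(n)$ and $M_k=A_{2,k}(n)$ for $k\ge1$, so that $M_3=0$. Each $M_k/M_{k+1}$ is simple or zero, by Section \ref{ss23}, Lemma \ref{layers} and Proposition \ref{split}.

Since $R(A_2'(n))\subset A_2'(n)\cap M_1=0$, Lemma \ref{key} gives $u\in M_0$ with $R^2u\ne0$. Then
\[
R^ku\in M_k\setminus M_{k+1}\qquad(k=0,1,2),
\]
for otherwise $R^2u$ would lie in $M_3$. So the three inclusions are strict.

Let $N\subset M_0$ be a nonzero submodule, and take the largest $k$ with $N\subset M_k$. By simplicity, $N$ maps onto $M_k/M_{k+1}$, so it meets $R^ku+M_{k+1}$. Applying powers of $R$, we see that it meets $R^ju+M_{j+1}$ for $k\le j\le2$. By simplicity again, $M_j\subset N+M_{j+1}$ for all these $j$. Hence $M_k\subset N+M_3=N$, and $N=M_k$.
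\end{proof}

\subsection{The cases $n=1,2$}

\begin{proof}[Proof of Theorem \ref{main}(3)]
For $n\le2$ we have $\Lambda^3V_n=0$, so $A_{2,1}(n)=A_{2,2}(n)$.

As $\repS_{(2,2)}V_1=0$, the module $A_2''(1)=A_{2,2}(1)$ is a quotient of the trivial module $\Sym^2V_1\cong\K$. It is nonzero, because the element $z$ of \eqref{z} lies in $\ker\varepsilon$.

Since $F_1$ is a retract of $F_2$, we also have $A_{2,2}(2)\ne0$. Thus $A_{2,2}(2)\cong\Sym^2V_2$ is simple of dimension $3$. The quotient $A_2''(2)/A_{2,2}(2)\cong\det^2$ is trivial of dimension $1$.

Each involution in \eqref{involutions} has eigenvalues $1,-1$ on $V_2$. It therefore has eigenvalues $1,1,-1$ on $\Sym^2V_2$ and $1,1,1,-1$ on $A_2''(2)$. Being diagonalizable, it fixes a hyperplane of $A_2''(2)$ pointwise. Three hyperplanes in a $4$-dimensional space share a vector $w\ne0$, and $w$ is fixed by all of $\Aut(F_2)$. It cannot lie in the simple $3$-dimensional module $A_{2,2}(2)$, so $A_2''(2)=\K w\oplus A_{2,2}(2)$.
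\end{proof}

\subsection{Indecomposability of $A_2'$ and $A_2''$}\label{ss44}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Suppose that $A_2'$ or $A_2''$ is a direct sum of two nonzero functors $G_1$ and $G_2$. For $m\le n$, the group $F_m$ is a retract of $F_n$, so $G_i(m)$ embeds in $G_i(n)$. Hence $G_1(n)$ and $G_2(n)$ are both nonzero for large $n$. This contradicts part (1) or part (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem{CDM} S. Chmutov, S. Duzhin and J. Mostovoy, \emph{Introduction to Vassiliev knot invariants}, Cambridge University Press, 2012.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory. A first course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{HM} K. Habiro and G. Massuyeau, \emph{The Kontsevich integral for bottom tangles in handlebodies}, Quantum Topol. \textbf{12} (2021), 593--703.

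\bibitem{K1} M. Katada, \emph{Actions of automorphism groups of free groups on spaces of Jacobi diagrams.~I}, Ann. Inst. Fourier \textbf{73} (2023), 1489--1532; arXiv:2102.06382.

\bibitem{K2} M. Katada, \emph{Actions of automorphism groups of free groups on spaces of Jacobi diagrams.~II}, arXiv:2105.09072.

\bibitem{K3} M. Katada, \emph{The first homology of $\IA_n$ with coefficients in spaces of Jacobi diagrams}, arXiv:2312.10428.

\bibitem{K4} M. Katada, \emph{The stable homology of the automorphism groups of free groups with coefficients in the spaces of Jacobi diagrams}, arXiv:2612.11512.

\bibitem{N} J. Nielsen, \emph{Die Isomorphismengruppe der freien Gruppen}, Math. Ann. \textbf{91} (1924), 169--209.

\bibitem{TW} V. Turchin and T. Willwacher, \emph{Hochschild--Pirashvili homology on suspensions and representations of $\Out(F_n)$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 761--795; arXiv:1507.08483.

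\bibitem{V} C. Vespa, \emph{On the functors associated with beaded open Jacobi diagrams}, arXiv:2202.10907.

\end{thebibliography}

\end{document}
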